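\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{sledst}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\spn}{span}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\CC{({\mathbb C}^\star)}

\title[Singular loci of multivariate sparse discriminants]{Singular loci of multivariate sparse discriminants, and towers of critical points}
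\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the transversal singularities of the $A$-discriminant along codimension 2 strata, for an arbitrary support set $A$ in any number of variables. We list the strata that carry branches coming from toric infinity, and compute the Puiseux exponents and contact orders of these branches in terms of $A$. The remaining branches are pairwise transversal curves $(t^k,t^{k+1})$. They form only nodes and cusps if $A$ has dimension at least three and lies on no quadric, while in general neither their number nor $k$ is bounded.

The main tool is a formula for the orders of differences of critical values of a generic sparse polynomial over Puiseux series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex, and germs of plane curves are identified when they have the same topological type.

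\subsection{Singular loci of sparse discriminants}
Let $A\subset\Z^n$ be a finite set that affinely generates the lattice, and let $\C^A$ be the space of Laurent polynomials $f=\sum_{a\in A}f_ax^a$. The \emph{discriminant} $\nabla_A\subset\C^A$ is the closure of the set of $f$ for which $\{f=0\}$ has a singular point in $\CC^n$, see \cite{GKZ}. By the Cayley trick, sparse resultants and discriminants of systems of equations are special cases.

Suppose that $\nabla_A$ is a hypersurface and $Z\subset\nabla_A$ is irreducible of codimension 2 in $\C^A$. A plane transversal to $Z$ at a generic point cuts out a curve germ, the \emph{transversal singularity} of $\nabla_A$ along $Z$. For the classical discriminant the only singular germs are the node and the cusp. Pl\"ucker type formulas for sparse polynomials \cite{E18} rest on knowing what happens for other $A$.

This has been studied for particular families. Weyman and Zelevinsky \cite{WZ} described the singular loci of hyperdeterminants. Esterov, Statnik and Voorhaar \cite{ESV}, continuing \cite{S21}, found all transversal singularities of the resultant of two univariate polynomials. Esterov, Vladimirov and Yuran \cite{EVY} treated $n=1$ under mild conditions on $A$, and noted that the discriminant of two bivariate polynomials is already much harder. Our main result applies to all $A$ and $n$.

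\begin{theor}\label{thintro}
Let $Z$ be a codimension 2 component of $\sing\nabla_A$, and let $f\in Z$ be generic.

1) If $Z$ is not contained in a coordinate hyperplane, then every singular point of $f$ in the torus has type $\mathsf A_k$ for some $k$. It contributes one branch $(t^k,t^{k+1})$ to the transversal singularity, and no other branch has the same tangent. We call such branches \emph{inner}.

2) All other branches, called \emph{branches at infinity}, occur along subvarieties $Z$ of three kinds:

-- $\{f_a=0,\ f|_G\in\nabla_G\}$, where $G$ is a face of $A\setminus\{a\}$, possibly improper;

-- $\{f|_F\in\nabla_F\}$, where $F$ is a face of $A$ with $\codim\nabla_F=2$;

-- the variety $Z(F,\Gamma)$ attached to a face $F$ and a layer $\Gamma\subset A$ next to it.

3) The topological type of the union of the branches at infinity is given by an explicit finite tree of flags of subsets of $A$.
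\end{theor}

Theorem \ref{thmain} is the full version. It gives the number of branches at infinity, their Puiseux exponents and their contact orders. A special case is the formula of \cite{ESV} for the $\delta$-invariant of a sparse plane curve singularity, together with the Puiseux characteristics asked for in \cite[Question 1.3]{ESV}. For $n\geqslant 2$, tacnodes occur even when $A$ consists of all lattice points of a large polygon. See Section \ref{ssexa} for both facts.

\subsection{Nodes and cusps}
Under a weak condition on $A$, the inner branches behave classically. We state it for systems of equations. The \emph{Cayley sum} of $B_0,\ldots,B_q\subset\Z^n$ is the support of $f_0+y_1f_1+\cdots+y_qf_q$ for generic $f_i\in\C^{B_i}$. By a quadric (cubic) we mean the zero set of a non-zero polynomial of degree at most 2 (at most 3).

\begin{theor}\label{thnodes}
Let $A$ be the Cayley sum of $B_0,\ldots,B_q\subset\Z^n$, where $n\geqslant 2$ and $0\leqslant q<n$. Assume that each $B_i$ affinely generates $\Z^n$ and lies on no quadric. If $(n,q)=(2,0)$, assume also that $A$ lies on no cubic.

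1) The discriminant $\nabla_A$ is a hypersurface. Along every codimension 2 stratum, its inner branches, if any, form a smooth curve, a node or an ordinary cusp. The cusp occurs along at most one stratum.

2) If $q=0$, then no stratum carries both inner branches and branches at infinity. If moreover $A$ lies on no cubic, then the inner node occurs along at most one stratum.
\end{theor}

Without a condition of this kind, there is no bound at all.

\begin{theor}\label{thwild}
For all $N$ and $k$ there are $n$, a set $A\subset\Z^n$ and a codimension 2 component of $\sing\nabla_A$ with at least $N$ inner branches of multiplicity at least $k$. The ratios of the corresponding singular points are positive real, so they do not come from a symmetry by roots of unity.
\end{theor}

\begin{rem}
The examples in Theorem \ref{thwild} come from multiplicative relations between integers. We do not enumerate the strata with inner branches for $A$ outside Theorem \ref{thnodes}. Nor do we compute the degrees of the strata, or study components of $\sing\nabla_A$ of codimension greater than 2.
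\end{rem}

\subsection{Singularities of hypersurface projections}
Let $\mathcal A\subset\Z^n\times\Z^2$ be a finite set whose projection to $\Z^n$ is $A$, and let $V\subset\CC^n\times\CC^2$ be a generic hypersurface supported at $\mathcal A$. Consider the projection $V\to\CC^2$.

\begin{sledst}\label{corproj}
1) Every singularity of the closure of the curve of critical values is a transversal singularity of $\nabla_A$, and so is described by Theorem \ref{thmain}.

2) Suppose that $A$ satisfies the assumptions of Theorem \ref{thnodes} with $q=0$, and that every $A\setminus\{a\}$ affinely generates $\Z^n$. Then the projection has only folds, cusps and transversal double folds.
\end{sledst}

Part 2 is the analogue, for fibers of positive dimension, of the Whitney theorem for sparse surfaces in \cite{EVY}.

\subsection{Towers of critical points}
The Puiseux roots of a transversal section of $\nabla_A$ are critical values of a sparse polynomial over Puiseux series. Its critical points can be found layer by layer, in the order of valuations of the monomials. This idea is known from leading term equations in mirror symmetry \cite{FOOO,JR}, and the same flags of subsets appear in the tropical discriminant \cite{DFS} and in the iterated circuits of \cite{E18}.

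We add two facts. In codimension 2, only the first two layers can be non-generic. And two critical values always separate at the first layer where the critical points do. The resulting tree extends the nested boxes construction of \cite{ESV}.

\subsection{Structure of the paper}
Section \ref{sanswer} states the full version of Theorem \ref{thintro}. Section \ref{sinner} treats inner branches, Section \ref{slayers} studies layered critical points, and Section \ref{sinfty} applies them to branches at infinity. Section \ref{snodes} proves the other results stated above.

\section{Transversal singularities of sparse discriminants}\label{sanswer}

\subsection{Configurations}
A \emph{configuration} is a non-empty finite subset $C$ of a lattice on which some linear function $h$ equals 1. A set $A\subset\Z^n$ is identified with the configuration $\{1\}\times A$. We write $\langle C\rangle$ for the lattice generated by $C$, $\rk C$ for its rank, and
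$$T_C=\mathrm{Hom}(\langle C\rangle,\C^\star),\qquad L_C=\Bigl\{\lambda\in\C^C\,\Big|\,\sum\lambda_aa=0\Bigr\},\qquad U_C=L_C^\perp .$$
So $U_C$ consists of the restrictions of linear functions to $C$, and contains the constants. We embed $T_C$ into $\CC^C$ by $x\mapsto(x^a)$ and multiply vectors coordinatewise.

A point $x\in T_C$ is \emph{singular} for $f\in\C^C$ if $fx\in L_C$. Singular points are counted up to constant factors. The discriminant $\nabla_C$ is irreducible, and $\df C=\codim\nabla_C-1$ is the \emph{defect} of $C$. If $\df C=0$, we denote the irreducible equation of $\nabla_C$ by $\Delta_C$. Note that a single point $a$ has defect 0, with $\Delta=f_a$.

The \emph{Hessian form} at $\lambda\in L_C$ is the quadratic form $\xi\mapsto\sum\lambda_a\xi(a)^2$ on $U_C/\C$. Its determinant $H_C$ is a polynomial on $L_C$, essentially the cuspidal form of \cite{Fo}.

For disjoint $C,E\subset A$, let $\iota(C,E)$ be the order of the torsion subgroup of $\langle C\cup E\rangle/\langle C\rangle$, and let $E/C$ be the image of $E$ in this group modulo torsion. Put
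$$m(C,E)=\iota(C,E)\cdot\deg_{f_0}\Delta_B,\qquad B=(E/C)\cup\{0\},$$
and $m(C,E)=0$ if $\df B>0$. The degree can be read from the Newton polytope of $\Delta_B$, which is known combinatorially \cite{DFS,E18}. If $E\subset\spn C$, then $m(C,E)$ is the index of $\langle C\rangle$ in $\langle C\cup E\rangle$.

\subsection{Towers}
\begin{defin}
Let $C\subset A$. Consider a function $w:A\setminus C\to\Q$, called a \emph{weight}, with values $w_1<\cdots<w_r$ and level sets $E_1,\ldots,E_r$. Put $C_j=C\cup E_1\cup\cdots\cup E_j$. A \emph{tower} over $C$ of weight $w$ is a sequence of \emph{floors}
$$\tau=\bigl((w_j,E_j,i_j)\bigr)_{j=1,\ldots,r},\qquad i_j\in\{1,\ldots,m(C_{j-1},E_j)\}.$$
Its \emph{order} is $\ord\tau=w_1$. If $C=A$, there is one empty tower, of order $\infty$. The \emph{contact} of two distinct towers over $C$, possibly of different weights, is
$$\cont(\tau,\tau')=\min(w_j,w'_j),$$
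where $j$ is the first floor at which they differ.
\end{defin}

If $m(C,E)\ne0$, then a linear function that vanishes on $C$ and is constant on $E$ vanishes on $E$, since otherwise $B$ is a pyramid and has positive defect. It follows that, in each row of the table below, an ordered partition $(E_j)$ carries towers of at most one weight. So the towers are found by a finite search.

The \emph{Puiseux roots} of a curve germ in the $(\varepsilon,c)$-plane not containing the line $\varepsilon=0$ are the Puiseux series $c(\varepsilon)$, $c(0)=0$, whose graphs lie on it. The orders of their differences determine its topological type \cite{Wall}. We say that a curve \emph{realizes} a set of towers if, in suitable coordinates, its roots $c_\tau$ are indexed by these towers and
$$\ord c_\tau=\ord\tau,\qquad\ord(c_\tau-c_{\tau'})=\cont(\tau,\tau').$$
The empty set is realized by the empty curve.

\subsection{The strata at infinity}
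We write $f_C$ for the part of $f$ supported at $C$.

\smallskip
(I) For $a\in A$ and $G\subset A\setminus\{a\}$ with $\df G=0$, put $Z(a,G)=\{f_a=\Delta_G=0\}$.

\smallskip
(II) For a proper face $F\subset A$ with $\df F=1$, put $Z(F)=\{f_F\in\nabla_F\}$.

In this case the first floor is counted differently. For generic $\lambda\in L_F$, the kernel of the Hessian form is spanned by one function $\xi$, and the indicator functions $u_1,u_2,\ldots$ of its level sets in $F$ are linear (Section \ref{ssdef}). Let $E\subset A\setminus F$ be such that $E/F$ is a configuration. If $\df(E/F)>0$, put $m'(F,E)=0$. Otherwise, let $R(f_E)$ be obtained from $\Delta_{E/F}$ by replacing the variable of each point of $E/F$ with the sum of the $f_a$, $a\in E$, lying over it. To each monomial $\prod f_a^{k_a}$ of $R$ assign the vector $\sum k_aa$, and shift the set of these vectors so that it contains 0. The resulting set $Q$ lies in $\spn F\cap\{h=0\}$, and we put
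$$m'(F,E)=-\iota(F,E)\sum_i\min_Qu_i .$$

\smallskip
(III) A \emph{flag} is a pair of subsets $F,\Gamma\subset A$, each with at least two elements, such that some linear function equals 0 on $F$, equals 1 on $\Gamma$ and exceeds 1 on the rest of $A$, and such that $\df F=\df(\Gamma/F)=0$. Let $Z(F,\Gamma)$ be the closure of the set of $f$ for which the system
\begin{equation}\label{eqflag}
\sum_{a\in F}f_ax^a\,a=0,\qquad\sum_{a\in\Gamma}f_ax^a\,a\in\spn F
\end{equation}
has a solution $x\in T_{F\cup\Gamma}$. Using the multiplicity of $H_{F\cup\Gamma}$ along the subspace $L_F\subset L_{F\cup\Gamma}$, define
$$\kappa(F,\Gamma)=\mult_{L_F}H_{F\cup\Gamma}-\rk(F\cup\Gamma)+\rk F .$$
We shall see that it is a positive integer or $\infty$.

\smallskip
The towers of these strata are listed in the table. In it, $u$ runs over all rational linear functions satisfying the conditions, and $\mathbf 1_a$ is the indicator function of $a$.

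\medskip
\begin{center}
\begin{tabular}{|l|l|l|l|l|}\hline
stratum & over & weight & conditions & first floor\\ \hline
$Z(a,G)$ & $G$ & $u+\mathbf 1_a$ & $u|_G=0$, \ $u+\mathbf 1_a>0$ elsewhere & $m$\\ \hline
$Z(F)$ & $F$ & $u$ & $u|_F=0$, \ $\min_{A\setminus F}u=1$ & $m'$ in place of $m$\\ \hline
$Z(F,\Gamma)$ & $F\cup\Gamma$ & $u$ & $u|_F=0$, \ $u|_\Gamma=1$, \ $u>1$ elsewhere & $m$\\ \hline
\end{tabular}
\end{center}

\subsection{The answer}
\begin{theor}\label{thmain}
Let $\df A=0$, let $Z\subset\C^A$ be irreducible of codimension 2, and let $f\in Z$ be generic.

1) Suppose that $Z\subset\{f_a=0\}$. If $Z=Z(a,G)$ for some $G$, then the transversal singularity of $\nabla_A$ along $Z$ realizes the towers of $Z(a,G)$. Otherwise $Z\not\subset\nabla_A$.

2) Suppose that $Z$ lies in no coordinate hyperplane. Then the transversal singularity is the union of the following curves, no two of which have a common tangent line.

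(a) One branch $(t^k,t^{k+1})$ for each singular point $x$ of $f$. Here $k=1+\mult_{fx}H_A$, and $x$ is a singularity of type $\mathsf A_k$.

(b) If $Z=Z(F)$, a curve realizing the towers of $Z(F)$.

(c) One curve for each flag $(F,\Gamma)$ that has a tower and satisfies $Z=Z(F,\Gamma)$. It has a single tangent line. After one blow-up, the exceptional line and the strict transform are topologically equivalent to the line $\varepsilon=0$ and a curve with Puiseux roots $\varepsilon_\tau(P)$, one for each tower of $Z(F,\Gamma)$, where
$$\ord\varepsilon_\tau=\min\bigl(\kappa(F,\Gamma),\,\ord\tau-1\bigr),\qquad\ord(\varepsilon_\tau-\varepsilon_{\tau'})=\cont(\tau,\tau')-1 .$$
\end{theor}

\begin{rem}\label{remsupp}
The proof shows that the equations of $Z(F)$ and $Z(F,\Gamma)$ involve exactly the variables from $F$ and $F\cup\Gamma$ respectively. If $Z$ carries an inner branch, its equations involve all variables. So two items in Part 2 can occur together only if these sets of variables coincide.
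\end{rem}

\begin{sledst}\label{corpuis}
Consider the curve of Part 1 or Part 2(b), and suppose that it is non-empty.

1) Let $d$ be the least common denominator of the values of a weight $w$. The towers of weight $w$ split into groups of $d$, each forming one branch. The characteristic exponents of its roots are the values $w_j\notin\Z+\Z w_1+\cdots+\Z w_{j-1}$.

2) The Milnor number of the curve equals $1-\#\{\mbox{towers}\}+\sum_{\tau\ne\tau'}\cont(\tau,\tau')$, where the sum is over ordered pairs.
\end{sledst}

\subsection{Examples}\label{ssexa}
\begin{exa}
Let $A$ be the Cayley sum of $B_1\cup\{0\}$ and $B_2\cup\{0\}$, where $B_i\subset\Z_{>0}$. Put $d_i=\min B_i$ and $j_r=\gcd\bigcup_i(B_i\cap[d_i,d_i+r])$, and let $a,b\in A$ correspond to the constant terms. The transversal singularity along $Z(a,\{b\})$ is the sparse curve singularity $(f_1(t),f_2(t))$ of \cite{ESV}.

Only one weight has towers. Its first floor consists of $a$ and the two points $d_i$, with value $d_2/d_1$ and $m=d_1/j_0$. The points $d_i+r$ form a floor with value $(d_2+r)/d_1$ and $m=j_{r-1}/j_r$. So the characteristic exponents are the $(d_2+r)/d_1$ with $j_r<j_{r-1}$, where $j_{-1}=d_1$. The Milnor number is $(d_1-1)(d_2-1)+\sum_{r\geqslant0}(j_r-1)$, as in \cite[Theorem 1.1]{ESV}.
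\end{exa}

\begin{exa}
Let $A$ consist of all lattice points of the triangle with vertices $a=(0,-1)$ and $(\pm N,2N-1)$, and let $b=(0,0)$. For any weight of $Z(a,\{b\})$, the first floor is contained in $\{a,(-1,1),(0,1),(1,1)\}$. We get $m\ne0$ only when it is this whole set, and then $w_1=1/2$ and $m=4$. Higher floors have $m=1$. Hence the transversal singularity is the tacnode $\varepsilon^2=c^4$ for every $N$.
\end{exa}

\begin{exa}
Let $F=\{(0,0),(1,0),(2,0)\}$, $\Gamma=\{(0,r),(1,r)\}$ and $A=F\cup\Gamma\cup\{(0,s)\}$, with coprime $0<r<s$. Then $\kappa=1$, and there are $r$ towers with order and contact $s/r$. The transversal singularity along $Z(F,\Gamma)$ is $(t^{\min(r,s-r)},t^s)$. Here all coefficients of $f$ are non-zero, and $f$ has no singular point in the torus.
\end{exa}

\section{Inner branches: proof of Theorem \ref{thmain}.2(a)}\label{sinner}

Fix a countable algebraically closed field $\Bbbk\subset\C$ over which $Z$ is defined. From now on, generic means generic over $\Bbbk$. We omit the subscript $A$ in $T,L,U,H$.

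\subsection{The incidence variety}\label{ssinc}
For a configuration $C$, the pairs $(f,x)$ with $x$ singular for $f$ form a vector bundle $I_C$ over $T_C/\C^\star$ of total dimension $|C|-1$. It has a dominant projection $\pi:I_C\to\nabla_C$. A tangent vector to $I_C$ is a pair $(g,\theta x)$, $\theta\in U_C/\C$, such that
\begin{equation}\label{eqtan}
\sum g_ax^a\xi(a)=-\sum f_ax^a\theta(a)\xi(a)\quad\mbox{for all }\xi\in U_C .
\end{equation}
Hence $\ker d\pi$ is the kernel of the Hessian form at $fx$. Moreover, the image of $d\pi$ is annihilated by the covector $x$, and by $\xi x$ for every $\xi$ in this kernel.

Suppose that $\df C=0$. It follows that a generic $f\in\nabla_C$ has a unique singular point, namely the conormal vector of $\nabla_C$, and that this point is Morse. So $\pi$ is birational, and $\Delta_C$ involves all variables.

\subsection{Transversal slices}\label{ssslice}
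Let $\ell$ be the two-dimensional conormal space of $Z$ at the generic point $f$. We use generic equisingularity in codimension one \cite{Zar}, in the following form. Each local irreducible component of $\nabla_A$ at $f$ meets every smooth transversal slice along one branch. It has a unique limit $p$ of conormal directions, which lies in $\mathbb P(\ell)$ and defines the tangent line of this branch. The topological type of the section of any union of local components does not depend on the slice.

So we may group the local components by $p$, and use a different slice for each group. Components with different $p$ give branches with different tangents.

The part of $\nabla_A$ that is singular, or over which $\pi$ is not an isomorphism, has codimension at least 2 in $\C^A$. Near $f$ it is therefore contained in $Z$. So every branch of a slice lifts to a unique arc $x$ of singular points in $T/\C^\star$, given by Puiseux series, and $p=\lim x$ in the projective space. We write
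$$u(a)=\ord x^a,\qquad\bar x^a=\mbox{the leading coefficient of }x^a .$$
Then $u$ is a rational linear function and $\bar x\in T$.

\begin{lemma}\label{lroots}
Let $g$ and a monomial $x^{a_0}$ span a complement to the tangent space of $Z$ at $f$. The Puiseux roots $c(\varepsilon)$ of the curve $\{f+\varepsilon g-cx^{a_0}\in\nabla_A\}$ correspond bijectively to the critical points $x(\varepsilon)$ of $f+\varepsilon g$ on $\{x^{a_0}=1\}\subset T$ whose critical value tends to 0. The root is the critical value.
\end{lemma}
\begin{proof}
This restates the unique lifting. The line $\varepsilon=0$ is not a component of the curve, because $f$ has finitely many critical values.
\end{proof}

\subsection{Inner branches}\label{ssinnerpf}
The fiber $\pi^{-1}(f)$ is finite, since otherwise $\pi^{-1}(Z)$ would be all of $I_A$. For each $(f,x)$ in this fiber, the germ of $\pi$ is finite, and its image is a local component with $p=x$. Conversely, if $p$ has no zero coordinates, then $p\in T$ is a singular point of $f$, and the component is obtained in this way.

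The point $(f,x)$ is generic on a divisor $W\subset I_A$ that is \'etale over $Z$ at this point. Fix $a_0\in A$, and let $\rho:\C^A\to\C^{A\setminus\{a_0\}}$ be the projection. Since $x\in\ell$ and $x^{a_0}\ne0$, the restriction $\rho|_Z$ is an immersion at $f$. Choose local coordinates $(z,\varepsilon)$ on $\C^{A\setminus\{a_0\}}$, where $\varepsilon$ is the equation of $\rho(Z)$. Add a coordinate $c$ on $\C^A$ so that $Z=\{\varepsilon=c=0\}$.

The map $\rho\pi$ is dominant, so $\varepsilon$ vanishes on $W$ to some finite order $k$. Hence $I_A$ has local coordinates $(z,s)$ with $\varepsilon=s^k$. The fiber of $\rho\pi$ is the critical scheme of $f/x^{a_0}$, so the Milnor algebra at $x$ is $\C[s]/(s^k)$, and $x$ has type $\mathsf A_k$. The Jacobian of $\rho\pi$ is $H(fx)$ up to a unit, so $\mult_{fx}H=k-1$.

The covector $x$ is proportional to $dc-P\,d\varepsilon-P_z\,dz$ for some holomorphic $P$ and $P_z$ on $I_A$, and $(z,\varepsilon,c,P,P_z)$ is an embedding of the germ of $I_A$. This covector annihilates $d\pi$, so
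$$\partial c/\partial s=ks^{k-1}P,\qquad P_z=\partial c/\partial z .$$
As $c=0$ on $W$, both $c$ and $P_z$ are divisible by $s^k$. If $k\geqslant2$, the embedding property forces $\partial P/\partial s\ne0$. So, on the slice $z=\mathrm{const}$, the function $c-P(0)\varepsilon$ has order exactly $k+1$ in $s$. If $k=1$, the branch is smooth. This proves Part 2(a). The last step is the usual description of the front of a smooth Legendrian curve.

\section{Layered critical points}\label{slayers}

Let $Y_r\to\cdots\to Y_0\to Y_{-1}=\mathrm{point}$ be holomorphic submersions, let $\varphi_j$ be a holomorphic function on $Y_j$, and let $w_0<\cdots<w_r$ be rational. For small $s>0$, consider the functions
$$\Phi_j=s^{w_0}\varphi_0+\cdots+s^{w_j}\varphi_j\quad\mbox{on }Y_j .$$
We call $\bar y\in Y_r$ a \emph{layered critical point} if, for every $j$, its image in $Y_j$ is a critical point of $\varphi_j$ on the fiber of $Y_j\to Y_{j-1}$. It is \emph{Morse} if all these critical points are.

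\begin{lemma}\label{llayer}
1) If a critical point of $\Phi_r$ tends to $\bar y\in Y_r$ as $s\to0$, then $\bar y$ is a layered critical point.

2) Let $\bar y$ be a Morse layered critical point. Then every $\Phi_j$ has a unique critical point tending to the image of $\bar y$, and it is a convergent series in the $s^{w_i-w_{i-1}}$. The Hessian determinant at this point has order $\sum_{i\leqslant j}w_i(\dim Y_i-\dim Y_{i-1})$. The critical values $c_j$, with $c_{-1}=0$, satisfy
$$c_j-c_{j-1}=s^{w_j}\bigl(\varphi_j(\bar y)+o(1)\bigr).$$
\end{lemma}
\begin{proof}
Choose groups of local coordinates $z_0,\ldots,z_r$ such that $z_0,\ldots,z_j$ are coordinates on $Y_j$. Put $q_j=s^{w_j-w_{j-1}}$. After division by $s^{w_j}$, the equation $\partial\Phi_r/\partial z_j=0$ becomes
$$\frac{\partial\varphi_j}{\partial z_j}+q_{j+1}\frac{\partial\varphi_{j+1}}{\partial z_j}+q_{j+1}q_{j+2}\frac{\partial\varphi_{j+2}}{\partial z_j}+\cdots=0 .$$
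Setting $q=0$ proves Part 1.

In Part 2 it suffices to treat $j=r\geqslant1$. At $q=0$, the Jacobian matrix of the system is block triangular, with the fiberwise Hessians on the diagonal. This gives a unique holomorphic solution $z(q)$, and the order of the determinant.

Now let $q_r=t$ vary, keeping the other $q_j$ fixed. Then $z(q)$ is a critical point of $\Phi_{r-1}+s^{w_{r-1}}t\varphi_r$. The critical value equals $c_{r-1}$ at $t=0$, and its derivative in $t$ is $s^{w_{r-1}}\varphi_r(z(q))$. Integrate from 0 to $s^{w_r-w_{r-1}}$.
\end{proof}

We apply this to sparse polynomials. Fix $S\subset C\subset A$, and for $C'\supset S$ put
$$Y(C')=\{y\in T_{C'}\,|\,y^a=1\mbox{ for }a\in S\}.$$
Let $\Psi$ be a function of the above form on $Y(C)$, defined near a Morse layered critical point $\bar y$, and let $\psi(s)$ be the corresponding critical value. For a weight $w$ on $A\setminus C$ that exceeds all exponents of $s$ in $\Psi$, put
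$$\Phi^w=\Psi+\sum_{a\notin C}s^{w(a)}f_ay^a\quad\mbox{on }Y(A).$$

\begin{lemma}\label{ltower}
Suppose that $\bar y$ is defined over an algebraically closed field $K\subset\C$, and that the $f_a$, $a\notin C$, are algebraically independent over $K$. Then the critical points of $\Phi^w$ that converge in $Y(A)$ to a point over $\bar y$ are indexed by the towers over $C$ of weight $w$. Their critical values satisfy
$$\phi_\tau=\psi+s^{\ord\tau}\bigl(\eta_\tau+o(1)\bigr)\ \mbox{ with }\eta_\tau\notin K,\qquad\ord(\phi_\tau-\phi_{\tau'})=\cont(\tau,\tau').$$
The last equality also holds for towers of different weights.
\end{lemma}
\begin{proof}
We extend $\bar y$ to a layered critical point, one floor at a time. Suppose that it is extended to $Y(C_{j-1})$ and is defined over the algebraic closure $K_{j-1}$ of $K(f_a\,|\,a\in C_{j-1}\setminus C)$.

The fiber of $Y(C_j)$ over this point consists of $\iota(C_{j-1},E_j)$ tori defined over $K_{j-1}$. On each of them, $f_{E_j}$ is a generic polynomial supported at $E_j/C_{j-1}$. Its critical points are the singular points of the polynomials $f_{E_j}-c$. By Section \ref{ssinc}, there are $m(C_{j-1},E_j)$ of them in total, and all are Morse. Number them by $i_j$ in any way that depends only on the previous floors and $E_j$. Lemma \ref{llayer} now gives the indexing by towers.

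Let $\eta$ be the value of $f_{E_j}$ at such a critical point $y$. It is an algebraic function over $K_{j-1}$ of the independent variables $f_a$, $a\notin C_{j-1}$. Since $y$ is critical,
\begin{equation}\label{eqenv}
\partial\eta/\partial f_a=y^a\ne0\ \mbox{ for }a\in E_j,\qquad\partial\eta/\partial f_a=0\ \mbox{ for }a\notin C_j .
\end{equation}
So $\eta\notin K_{j-1}$, and the number $\eta$ determines both $E_j$ and $y$.

Let $\tau$ and $\tau'$ first differ at floor $j$. They share the value $c_{j-1}$ of Lemma \ref{llayer}, so
$$\phi_\tau-\phi_{\tau'}=s^{w_j}\bigl(\eta+o(1)\bigr)-s^{w'_j}\bigl(\eta'+o(1)\bigr).$$
Here $\eta,\eta'\ne0$, and $\eta\ne\eta'$ if $w_j=w'_j$. Hence the order is $\min(w_j,w'_j)$.
\end{proof}

\section{Branches at infinity: end of the proof of Theorem \ref{thmain}}\label{sinfty}

\subsection{Strata in coordinate hyperplanes}
Let $Z$ be a hypersurface in $\{f_a=0\}$, and let $f_{a_0}$ be a variable in its equation. We use Lemma \ref{lroots} with $g=\gamma x^a$, where $\gamma$ is transcendental over $\Bbbk(f)$. Take a critical point $x(\varepsilon)$ from that lemma, and put $w=u+\mathbf 1_a$. The terms $\lambda_e$ of the polynomial $f+\varepsilon g-cx^{a_0}$ at $x$ satisfy $\sum\lambda_ee=0$.

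First suppose that $Z$ lies in no other coordinate hyperplane. Then $\ord\lambda_e=w(e)$ for all $e$. Let $G$ be the set where $w$ is minimal. The leading coefficients of the $\lambda_e$ give a linear relation on $G$ with no zero coefficient. We have $a\notin G$, because otherwise the linear function $u-(\min w)h$ would vanish on $G\setminus\{a\}$ and not at $a$.

So $\bar x|_G$ is a singular point of $f_G$. By dimension, $\df G=0$ and $Z=Z(a,G)$. Thus $G$ is the set of variables in the equation of $Z$. In particular $a_0\in G$, and $\min w=0$.

Now suppose that $Z=\{f_a=f_{a_0}=0\}$, and put $G=\{a_0\}$. Then $\ord\lambda_{a_0}>0$, and $\ord\lambda_e=w(e)$ for $e\ne a_0$. If $w$ were not positive on $A\setminus G$, the same argument would give a singular point of $f_{G'}$ for some $G'\subset A\setminus\{a,a_0\}$. This is impossible, since $f_{G'}$ is generic.

In both cases, $w$ is a weight from the first row of the table, and $\bar x|_G$ is the unique singular point of $f_G$, which is Morse. Substitute $x=\varepsilon^uy$ and apply Lemma \ref{ltower} with $S=\{a_0\}$, $C=G$, $\Psi=f_G$, $\psi=0$, and $\gamma$ in place of $f_a$. All the resulting critical values tend to 0, so each is a Puiseux root. This proves Part 1.

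\subsection{The first two layers}
From now on $Z$ lies in no coordinate hyperplane.

\begin{lemma}\label{lflag}
For a flag $(F,\Gamma)$, the variety $Z(F,\Gamma)$ is irreducible of codimension 2, and its equations involve exactly the variables from $F\cup\Gamma$. Let $f$ be its generic point, $a_0\in F$ and $a_1\in\Gamma$. Then $x^{a_0}$ and $x^{a_1}$ span a transversal plane at $f$, and \eqref{eqflag} has a unique solution with $x^{a_0}=x^{a_1}=1$. This solution is a Morse layered critical point of $f_F+sf_\Gamma$ for the submersion
$$\{x\in T_{F\cup\Gamma}\,|\,x^{a_0}=x^{a_1}=1\}\to\{x\in T_F\,|\,x^{a_0}=1\}.$$
\end{lemma}
\begin{proof}
Put $C=F\cup\Gamma$, and identify $L_C/L_F$ with the projection of $L_C$ to $\C^\Gamma$. The pairs $(f_C,x)$ solving \eqref{eqflag} form the irreducible variety $T_C\times L_F\times(L_C/L_F)$, which dominates $\nabla_F$.

Fix a generic $f_F\in\nabla_F$, and let $K$ be the algebraic closure of $\Bbbk(f_F)$. The singular point of $f_F$ is unique and Morse. Its extensions to $T_C$ form $\iota(F,\Gamma)$ copies of $T_{\Gamma/F}$. Restriction to each copy is a surjective linear map $\C^\Gamma\to\C^{\Gamma/F}$ defined over $K$. The second equation in \eqref{eqflag} says that $x$ is a singular point of the image of $f_\Gamma$.

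So the fiber of $Z(F,\Gamma)$ over $f_F$ is a finite union of preimages of the hypersurface $\nabla_{\Gamma/F}$. Let $f_\Gamma$ be generic over $K$ in this union. By Section \ref{ssinc}, every solution $x$ is Morse, and $(x^a)_{a\in\Gamma}$ is the conormal vector of the fiber. This determines $x$ and gives the remaining claims.
\end{proof}

\begin{lemma}\label{ltwo}
Consider a branch whose covector $p$ has support $F\ne A$. Then either $\df F=1$ and $Z=Z(F)$, or the two lowest level sets of $u$ form a flag $(F,\Gamma)$, $Z=Z(F,\Gamma)$, and $\bar x$ solves \eqref{eqflag}.
\end{lemma}
\begin{proof}
The lowest level set of $u$ is $F$. Let $\Gamma$ be the next one. The lowest order terms of the relation $\sum\lambda_aa=0$, and of the same relation modulo $\spn F$, show that $\bar x$ solves \eqref{eqflag}. Since no $f_a$ vanishes, $|F|,|\Gamma|\geqslant2$. The closure $Z_F$ of the projection of $Z$ to $\C^F$ lies in $\nabla_F$, so it has codimension 1 or 2.

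If the codimension is 1, then $\df F=0$, and $f_F$ is generic in $\nabla_F$. Over $K$, the other coefficients of $f$ satisfy only one equation. As in the previous proof, \eqref{eqflag} is a condition of codimension $1+\df(\Gamma/F)$ on them. So $(F,\Gamma)$ is a flag, and $Z=Z(F,\Gamma)$.

If the codimension is 2, then $Z=Z_F\times\C^{A\setminus F}$, and $f_\Gamma$ is generic over $\Bbbk(f_F)$. For a fixed singular point of $f_F$, the second equation in \eqref{eqflag} has no solution for generic $f_\Gamma$. So $f_F$ has infinitely many singular points. Then the preimage of $Z_F$ is all of $I_F$, that is, $Z_F=\nabla_F$.
\end{proof}

In the first case $F$ is determined by $Z$. In the second case $\Gamma$ and $p$ are determined by $F$ and $Z$, by Lemma \ref{lflag}. So the branches split into the groups listed in Part 2, and different groups have different covectors $p$. It remains to compute the groups (b) and (c).

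\subsection{Faces of defect one}\label{ssdef}
Let $Z=Z(F)$. By generic smoothness of $I_F\to\nabla_F$, the singular points of $f_F$ form a smooth closed curve in $T_F/\C^\star$. At each of its points $x$, the Hessian form has a one-dimensional kernel $\C\xi$. By Section \ref{ssinc}, $\ell$ is spanned by $x$ and $\xi x$. So this curve is the part $\ell^\circ$ of the line $\mathbb P(\ell)$ where no coordinate in $F$ vanishes.

The punctures of $\ell^\circ$ correspond to the level sets of $\xi$. The orders of the coordinates at the $i$-th puncture are the values of the indicator function $u_i$, which is therefore linear.

Choose $a_0,a_1\in F$ such that $x^{a_1}/x^{a_0}$ is a coordinate on $\ell^\circ$. We use Lemma \ref{lroots} with $g=\gamma x^{a_1}$, where $\gamma$ is transcendental over $\Bbbk(f)$, and put $S=\{a_0\}$. The branches in question are given by the critical points with $u|_F=0$, $u>0$ elsewhere, and $\bar x|_F\in\ell^\circ$. Let $w_1$ be the least positive value of $u$, attained on $E$. Substitute $x=\varepsilon^uy$.

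By the Morse--Bott lemma, near a point of $\ell^\circ$ the function $f_F$ is the pull-back of a Morse function under a submersion $Y(F)\to Y_0$ that has $\ell^\circ$ as a fiber. We take this $Y_0$ as the zeroth layer. Let $Y_E\subset Y(F\cup E)$ be the preimage of $\ell^\circ$, and apply Lemma \ref{llayer}.1.

If $w_1>1$, we get a critical point of $y^{a_1}$ on $\ell^\circ$, and there is none. If $w_1<1$, we get a critical point of $f_E$ on $Y_E$. The one-parameter subgroup $u$ preserves $Y_E$ and rescales $f_E$, so the critical value is 0. This contradicts Bertini's theorem. Hence $w_1=1$, and the first layer is the function
$$\gamma y^{a_1}+f_E(y)\quad\mbox{on }Y_E .$$
The differentials of its monomials span the cotangent spaces of $Y_E$, so its critical points are Morse by Sard's theorem. As in \eqref{eqenv}, the derivatives of a critical value with respect to $\gamma$ and the $f_a$ show that it is non-zero and determines both $E$ and the critical point. So roots with different first floors have different non-zero linear terms. The higher floors are given by Lemma \ref{ltower} with $C=F\cup E$.

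It remains to show that the first layer has $m'(F,E)$ critical points. The quotient $\tilde\ell=Y_E/T_{E/F}$ is an unramified cover of $\ell^\circ$ of degree $\iota(F,E)$. A critical point is a singular point of the restriction of $f_E$ to a fiber of $Y_E\to\tilde\ell$. Locally these restrictions form a curve in $\C^{E/F}$. Since $f_E$ is generic, this curve misses $\nabla_{E/F}$ if $\df(E/F)>0$, and otherwise meets it transversally at generic points.

Each intersection gives one singular point, up to a constant factor on $E$. By transversality, the derivative of $f_E$ along $\tilde\ell$ is non-zero there. So the last critical point equation determines this factor uniquely.

The intersections are the zeros on $\tilde\ell$ of $R(f_Ey)$ divided by a monomial. This function has the form $\sum_{b\in Q}R_b(f_E)y^b$, where the $R_b$ are linearly independent polynomials. Hence its orders at the places over the $i$-th puncture add up to $\iota(F,E)\min_Qu_i$, and it has $m'(F,E)$ zeros on $\tilde\ell$. This proves Part 2(b).

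\subsection{Flags}
Let $Z=Z(F,\Gamma)$ and $C=F\cup\Gamma$. Use the slice $f+\varepsilon x^{a_1}-cx^{a_0}$ of Lemma \ref{lflag}, normalize $x^{a_0}=1$, and put $P=x^{a_1}$. Let $X$ be the union of the branches whose covector has support $F$. On each of them $P=dc/d\varepsilon$ is non-constant and tends to 0.

Let $\Lambda$ be the image of $X$ in the $(\varepsilon,P)$-plane. Its Puiseux roots in $\varepsilon$ are the series $c'(\varepsilon)$, while those of the strict transform of $X$ under the blow-up are the series $c(\varepsilon)/\varepsilon$. The differences have the same orders in both cases. So $\{\varepsilon=0\}\cup\Lambda$ is topologically equivalent to the union of the exceptional line and the strict transform. We compute the roots of $\Lambda$ as series in $P$.

A point $x$ is singular for some polynomial of the slice if and only if it is a critical point of $f$ on $\{x^{a_0}=1,\ x^{a_1}=P\}$. If $x(P)$ is such a critical point, with critical value $\phi(P)$, then
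$$\varepsilon=-\phi'(P),\qquad c=\phi-P\phi'(P).$$
By Lemma \ref{ltwo}, for branches of $X$ the function $u=\ord_Px$ is a weight from the last row of the table, and $\bar x|_C$ is the point of Lemma \ref{lflag}. Substitute $x=P^uy$ and apply Lemma \ref{ltower} with $S=\{a_0,a_1\}$, $\Psi=f_F+Pf_\Gamma$, and $K$ the algebraic closure of $\Bbbk(f_C)$.

Both $f_F$ and $f_\Gamma$ vanish at $\bar x$. So $\psi$ is a power series over $K$ of order at least 2. Since $\eta_\tau\notin K$, no cancellation occurs, and
$$\ord\phi_\tau=\min(\ord\psi,\,\ord\tau)>1 .$$
Hence $\varepsilon,c\to0$ for every tower. They do not vanish identically, because $f$ has finitely many singular points. So the roots of $\Lambda$ are exactly the series $\varepsilon_\tau=-\phi'_\tau$, and their differences have the stated orders.

It remains to show that $\ord\psi=\kappa+1$. Run the same construction for $f_C$ in place of $f$. The terms of the singular polynomial at $x(P)$ form an arc $\lambda(P)\in L_C$ with
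$$\lambda(0)=(f\bar x)|_F\in L_F,\qquad\lambda'(0)\bmod L_F=(f\bar x)|_\Gamma\in L_C/L_F .$$
By the proof of Lemma \ref{lflag}, this pair of vectors is generic up to rescaling each of them. The leading form of $H_C$ along $L_F$ is homogeneous in each of the two, so $\ord H_C(\lambda(P))=\mult_{L_F}H_C$.

On the other hand, $H_C(\lambda(P))$ is the Hessian determinant of $f_C+\varepsilon x^{a_1}$ in logarithmic coordinates. Up to a constant, it is the product of $P^2\psi''(P)$ and the Hessian determinant on $\{x^{a_1}=P\}$. The latter has order $\rk C-\rk F-1$ by Lemma \ref{llayer}. So $\ord\psi=\kappa+1$. Theorem \ref{thmain} is proved, and Theorem \ref{thintro} follows from it.

\begin{proof}[Proof of Corollary \ref{corpuis}]
A critical point of weight $w$ is a series in $\varepsilon^{1/d}$. Replacing $\varepsilon^{1/d}$ with $\zeta\varepsilon^{1/d}$, where $\zeta^d=1$, multiplies $\bar x^a$ by $\zeta^{dw(a)}$. So the conjugate tower first differs from the given one at the first floor with $\zeta^{dw_j}\ne1$. This gives Part 1. Part 2 is the classical expression of the Milnor number through the order of the discriminant of a Weierstrass polynomial \cite{Wall}.
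\end{proof}

\section{Proof of Theorems \ref{thnodes} and \ref{thwild}: quadrics through the support}\label{snodes}

\subsection{Degenerate singular points}
Let $A$ be as in Theorem \ref{thnodes}, and put $d=n+q=\dim U/\C$. A function $\xi\in U$ restricts to affine functions on the $B_i$ with a common linear part $\xi'$ and arbitrary constant terms. We have
\begin{equation}\label{eqQ}
\xi,\theta,\xi\theta\in U\ \mbox{ and }\ \xi'\ne0\quad\Longrightarrow\quad\theta\mbox{ is constant}.
\end{equation}
Indeed, $B_i$ lies on no quadric, so $\xi'\theta'=0$, and $\theta$ equals a constant $\theta_i$ on $B_i$. Then $(\xi\theta)'=\theta_i\xi'$ for all $i$, so the $\theta_i$ coincide.

The tangent vectors to $T$ at $\sigma$ are the $\theta\sigma$, $\theta\in U$. So \eqref{eqQ} implies:
\begin{equation}\label{eqfin}
\mbox{up to constant factors, there are finitely many $\sigma\in T\cap U$ with $\sigma'\ne0$.}
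\end{equation}

Consider the pairs $(\lambda,\xi)\in L\times\mathbb P(U/\C)$ with $\xi$ in the kernel of the Hessian form at $\lambda$. By \eqref{eqQ}, a fixed $\xi$ imposes $d$ independent conditions on $\lambda$ if $\xi'\ne0$, and at least $n$ if $\xi'=0$. So the pairs with $\xi'\ne0$ form an irreducible variety of dimension $\dim L-1$. The other pairs have dimension at most $\dim L-n+q-1\leqslant\dim L-2$.

Hence $H\not\equiv0$, that is, $\df A=0$. Moreover, $\{H=0\}$ is irreducible, and at its generic point the kernel is spanned by a generic $\xi$. The polynomial $H$ is reduced: its differential at this point is a non-zero multiple of $\dot\lambda\mapsto\sum\dot\lambda_a\xi(a)^2$, and $\xi^2\notin U$ by \eqref{eqQ}.

Let $Z$ lie in no coordinate hyperplane, and let $x$ be a non-Morse singular point of a generic $f\in Z$. The divisor $W$ of Section \ref{ssinnerpf} is then $\{H=0\}$. So $Z$ is unique, and $x$ has type $\mathsf A_2$. The space $\ell$ is spanned by $x$ and $\xi x$. Another singular point would have the form $\sigma x$ with non-constant $\sigma\in T\cap\spn(1,\xi)$. This contradicts \eqref{eqfin}, since $\xi$ is generic and $d\geqslant2$.

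\subsection{Several Morse points}
Let $x_1,\ldots,x_r$, $r\geqslant2$, be Morse singular points of $f$, and put $J=Ux_1+\cdots+Ux_r\supset\ell$. When $f$ moves in $Z$ with velocity $g\in\ell^\perp$, the points move with velocities $\theta_ix_i$. By \eqref{eqtan}, all $\theta_i$ are constant exactly when $g\in J^\perp$. Hence
\begin{equation}\label{eqvel}
\mbox{the tuples $(\theta_1,\ldots,\theta_r)$ fill a subspace of $(U/\C)^r$ of dimension $\dim J-2$.}
\end{equation}
For $r=2$, put $\sigma=x_2/x_1$ and $M=\{\eta\in U\,|\,\sigma\eta\in U\}$. Then $\dim J=2d+2-\dim M$. So the logarithmic velocities $\theta_2-\theta_1$ of $\sigma$ fill a subspace of $U/\C$ of dimension at least $d-\dim M$.

\begin{lemma}\label{lM}
We have $\dim M\leqslant1$. If $q=0$ and $A$ lies on no cubic, then $M=0$.
\end{lemma}
\begin{proof}
The character $\sigma$ is non-trivial on $\Z^n$. Otherwise it is constant on each $B_i$, and $x_1+tx_2$ is a singular point of $f$ in $T$ for almost all $t$, whereas there are finitely many. So $\sigma$ is non-constant on every $B_i$. It follows that restriction to $B_0$ is injective on $M$: if $\eta|_{B_0}=0$, then $\eta$ and $\sigma\eta$ are constant on each $B_i$, so $\eta=0$.

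Suppose that $\dim M\geqslant2$. For $\eta_1,\eta_2\in M$, the equality $(\sigma\eta_1)\eta_2=(\sigma\eta_2)\eta_1$ holds on $B_0$, and hence as an identity of quadratic polynomials. By unique factorization, there is a constant $c$ with $\sigma\eta=c\eta$ on $B_0$ for all $\eta\in M$. So $\sigma=c$ on $B_0\setminus\Pi$, where the common zero set $\Pi$ of $M$ is an affine subspace of codimension at least $\dim M$.

The set $B_0\setminus\Pi$ lies in no hyperplane, since $B_0$ lies on no quadric. So $\sigma$ has finite order on $\Z^n$. As $f$ is generic, $\sigma$ stays constant on $\Z^n$ when $f$ moves. Thus $d-\dim M\leqslant q$, that is, $\dim M\geqslant n$, and $\Pi$ is at most a point.

So exactly one $a\in B_0$ has $\sigma^a\ne c$. But the coordinates of both $fx_1$ and $fx_1\sigma$ sum to zero over $B_0$. This gives $f_a=0$, a contradiction.

Now let $q=0$, let $A$ lie on no cubic, and suppose that $M=\C\eta$ with $\eta\ne0$. Put $\xi=\sigma\eta$, and move $f$ so that $\theta=\theta_2-\theta_1$ is non-constant. Differentiating $\xi=\sigma\eta$ gives $\theta\xi\eta=\dot\xi\eta-\xi\dot\eta$ on $A$, and hence as an identity of polynomials. By degree, $\xi$ or $\eta$ is constant. So $\sigma$ or $\sigma^{-1}$ lies in $U$. By \eqref{eqfin}, $\sigma$ cannot move, a contradiction.
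\end{proof}

\begin{proof}[Proof of Theorem \ref{thnodes}]
By the previous subsection, for Part 1 it remains to exclude three Morse points. They all lie in $\ell$, so we may rescale them so that $x_1+x_2+x_3=0$ for all nearby $f\in Z$. Then $(\theta_1,\theta_2,\theta_3)$ lies in the kernel of the surjection $U^3\to J$, $(\theta_i)\mapsto\sum\theta_ix_i$. This kernel also contains $(1,1,1)$. So \eqref{eqvel} gives
$$\dim J-2\leqslant3(d+1)-\dim J-1 .$$
Together with $\dim J\geqslant2d+2-\dim M$, this yields $d\leqslant2\dim M$. That contradicts Lemma \ref{lM}, because $d\geqslant3$ unless $(n,q)=(2,0)$.

Let $q=0$. Then $A$ is not contained in two hyperplanes, so $A\ne F\cup\Gamma$ for every flag. The first claim of Part 2 follows from Remark \ref{remsupp}. If $A$ lies on no cubic, then $\dim J=2d+2$ for the two points of an inner node. The triples $(x_1,x_2,f)$ with $\dim J=2d+2$ and $f\in J^\perp$ form an irreducible variety of dimension $|A|-2$. So $Z$ is the closure of its image.
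\end{proof}

\begin{proof}[Proof of Corollary \ref{corproj}]
The equation of $V$ defines a map $\chi:\CC^2\to\C^A$ whose components are generic sparse polynomials. By \cite[Section 6.2]{ESV}, such a map is transversal to every stratum of any given algebraic stratification. So it misses the strata of codimension greater than 2, and the closure of the curve of critical values is $\chi^{-1}(\nabla_A)$. This gives Part 1.

For Part 2, choose a stratification compatible with $\nabla_A$ and the coordinate hyperplanes, such that the number and the types of singular points are constant on strata of codimension at most 2. On the open stratum of $\nabla_A$, there is one Morse point $x$, and it is the conormal vector. On a codimension 2 stratum inside $\{f_a=0\}$, there is at most one singular point, and it is Morse, by Section \ref{ssinc} applied to $A\setminus\{a\}$. On the other strata of codimension 2, Theorem \ref{thnodes} leaves at most two Morse points or one $\mathsf A_2$ point.

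In each case, the map from $\C^A$ to the sum of the Tjurina algebras is given by the covector $x$, by $x_1$ and $x_2$, or by $x$ and $\xi x$. These covectors are conormal to the stratum, so they are independent on the image of $d\chi$. Hence the family of fibers is a versal deformation of $\mathsf A_1$, $2\mathsf A_1$ or $\mathsf A_2$. This means that the projection is a fold, a transversal double fold or a cusp.
\end{proof}

\subsection{Proof of Theorem \ref{thwild}}
We use the Horn--Kapranov parametrization \cite{Kap} for a configuration with two independent relations. We may assume that $k\geqslant2$. Let $v_p$ be the $p$-adic valuation. Consider the following linear equations on $r=(r_1,\ldots,r_D)\in\Q^D$:
$$\sum_br_b=\sum_bbr_b=0,\qquad\sum_br_b\,v_p(b+j)=\sum_bbr_b\,v_p(b+j)=0,\qquad\sum_b\frac{r_b}{(b+j)^i}=0 .$$
Here $1\leqslant j\leqslant N$, $1\leqslant i<k$, and $p$ runs over the primes up to $D+N$. There are $o(D)$ equations, so for large $D$ there is a non-zero solution. Its support $\Sigma$ has at least four elements, because the functions $1$, $b$ and $1/(b+1)$ are independent on any three points.

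Let $L\subset\C^\Sigma$ be spanned by $(r_b)$ and $(br_b)$, and let $A$ be the image of the standard basis in $\Z^\Sigma/(L\cap\Z^\Sigma)$. A non-zero vector of $L$ has at most one zero coordinate, so these images are distinct. Thus $A$ is a configuration with $L_A=L$.

Put $\lambda(t)=\bigl(r_b(b+t)\bigr)\in L$ and $f=\lambda(1)$. For $j=1,\ldots,N$, the vector $x_j=\lambda(j)/\lambda(1)$ is positive, and its logarithm is orthogonal to $L$ by the equations involving $v_p$. So the $x_j$ lie in $T$ and are $N$ distinct singular points of $f$.

The torus $T$ acts freely on $\CC^A$ with a two-dimensional quotient, and the closure $Z$ of $Tf$ has codimension 2. In logarithmic coordinates on the quotient, $\nabla_A$ is parametrized by
$$t\mapsto\Bigl(\sum r_b\log(b+t),\ \sum br_b\log(b+t)\Bigr).$$
The derivative of this map is $\omega(t)\cdot(1,-t)$, where $\omega=\sum r_b/(b+t)\not\equiv0$. So $\nabla_A$ is a hypersurface. By the last group of equations, $\omega$ vanishes to order at least $k-1$ at each $t=j$. Hence the inner branch of each $x_j$ has multiplicity at least $k$. \hfill$\square$

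\end{document}
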